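\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Solitary waves in a magnetized plasma]{Nonexistence of Zakharov--Kuznetsov solitary waves for the magnetized Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long ion-acoustic waves of small amplitude in a magnetized plasma are approximated by the Zakharov--Kuznetsov equation, which has stable solitary waves localized in all directions. We show that these waves do not persist in the Euler--Poisson system from which the equation is derived. In two and three dimensions, for every nonzero field strength and for pressureless or isothermal ions, the system has no nontrivial $H^\infty$ traveling wave that moves along the field faster than ion sound. No assumption is made on amplitude, symmetry, vorticity or rate of decay. The proof continues the Fourier transform of the nonlinearity analytically along the complex dispersion variety, from the ion cyclotron resonance to the root that governs the exponential tail of the wave.
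\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Euler--Poisson system for ions in a uniform magnetic field,
\begin{equation}\tag{EP}\label{EP}
\left\{
\begin{array}{l}
\partial_t n+\nabla\cdot(nu)=0,\\[2pt]
\partial_t u+u\cdot\nabla u+\sigma\nabla\ln n+a\,e_1\times u=-\nabla\phi,\\[2pt]
\Delta\phi=e^\phi-n,
\end{array}\right.
\end{equation}
posed on $\R^d$, $d=2,3$, with $(n,u,\phi)\to(1,0,0)$ at infinity. Here $a>0$ and $\sigma\ge0$ are constants, $e_1=(1,0,0)$, and $x=(x_1,y)\in\R\times\R^{d-1}$. The velocity $u$ always has three components. When $d=2$ the unknowns are independent of $x_3$, and $\partial_3=0$.

Let $V=\sqrt{1+\sigma}$ be the ion sound speed and let $c=V+\gamma\veps$, with $\gamma>0$ fixed and $\veps>0$ small. The long-wave expansion of Zakharov and Kuznetsov \cite{ZK} predicts a traveling wave
\begin{equation}\label{ansatz}
n-1\approx\phi\approx\veps\,Q\big(\veps^{1/2}(x_1-ct),\veps^{1/2}y\big),
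\end{equation}
where $Q$ is the positive, exponentially decaying solution of
\begin{equation}\tag{ZK}\label{ZK}
\partial_1^2Q+\big(1+V^4/a^2\big)\Delta_yQ-2V\gamma Q+V^2Q^2=0 .
\end{equation}
In one dimension \eqref{ZK} is the profile equation of the Korteweg--de Vries (KdV) soliton. Bae and Kwon \cite[Theorem 1.2]{BK} proved that the prediction is then correct, with an exponentially localized error of order $\veps^2$. We prove that for $d=2,3$ it is false for every $\veps>0$. In fact, no smooth solitary wave of any size travels along the field at a speed greater than $V$.

\subsection{Physical background of the model}
The unknowns in \eqref{EP} are the ion density, the ion velocity and the electric potential. The electron density is $e^\phi$. The constant $\sigma$ is the ion temperature divided by the electron temperature, and $a$ is the ion cyclotron frequency divided by the ion plasma frequency. Linear waves $e^{i(k\cdot x-\Omega t)}$ satisfy
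\begin{equation}\label{disp}
\Omega^4-\big(a^2+M|k|^2\big)\Omega^2+a^2Mk_1^2=0,\qquad M=\sigma+\frac1{1+|k|^2}.
\end{equation}
Near $k=0$ there is an acoustic branch $\Omega\approx\pm Vk_1$ and a cyclotron branch $\Omega\approx\pm a$. The equation \eqref{ZK} describes only the first. A structure moving along the field with speed $c$ resonates with the second, for instance at $k=(a/c,0)$. This wave number is not small, so the long-wave expansion does not see it.

\subsection{Main results}
The profile of a wave $(n,u,\phi)(x_1-ct,y)$ solves
\begin{equation}\label{TW}
\left\{
\begin{array}{l}
-c\,\partial_1 n+\nabla\cdot(nu)=0,\\[2pt]
-c\,\partial_1 u+u\cdot\nabla u+\sigma\nabla\ln n+a\,e_1\times u=-\nabla\phi,\\[2pt]
\Delta\phi=e^\phi-n.
\end{array}\right.
\end{equation}

\begin{defi*}
A \emph{solitary wave} with speed $c$ is a real solution of \eqref{TW}, other than $(1,0,0)$, such that $n>0$ and $(n-1,u,\phi)\in H^\infty(\R^d):=\bigcap_jH^j(\R^d)$.
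\end{defi*}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $a>0$ and $\sigma\ge0$. There is no solitary wave with speed $|c|>\sqrt{1+\sigma}$.
\end{theorem}

In particular, no remainder in $H^\infty$ turns \eqref{ansatz} into an exact traveling wave. The flow in Theorem \ref{main} is allowed to have stagnation points and closed streamlines in the moving frame. The theorem does not address speeds $|c|\le V$, propagation oblique to the field, or profiles of limited smoothness. None of these occurs in \eqref{ansatz}.

The map $(x_1,u_1,c)\mapsto(-x_1,-u_1,-c)$ preserves \eqref{TW}, so from now on $c>V$. We set
\begin{equation}\label{par}
b=c^2-\sigma>1,\qquad \alpha=\frac{a^2}{c^2},\qquad \mu=\sqrt{1-\frac1b}\,,
\end{equation}
and, for $k=(k_1,\xi)\in\C\times\C^{d-1}$,
\begin{equation}\label{p}
P(k)=p(k_1^2,\xi\cdot\xi),\qquad
p(z,w)=\Big(z-\alpha-\frac{\sigma w}{b}\Big)(z+\mu^2+w)-\frac{c^2w}{b^2}.
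\end{equation}
The dot product is bilinear. At $\Omega=ck_1$, the left side of \eqref{disp} equals $bc^2k_1^2P(k)/(1+|k|^2)$.

Let $\mathcal D_\delta$ be the space of smooth functions on $\R^d$ all of whose derivatives, including the function itself, are $O(e^{-\delta|x|})$. Given $U=(U_1,\dots,U_N)$, we call a function \emph{quadratic in $U$} if each of its components is a finite linear combination, with constant coefficients, of products $\partial^\beta U_i\,\partial^{\beta'}U_j$. Theorem \ref{main} will be deduced from the following statement, in which the form of the nonlinearity is irrelevant.

\begin{theorem}\label{abstract}
Let $d\in\{2,3\}$, $a>0$, $\sigma\ge0$, $c>V$ and $\delta>0$. Suppose that $U\in\mathcal D_\delta$ solves
\begin{equation}\label{red}
\partial_1P(D)U=F,\qquad D=-i\nabla,
\end{equation}
where $F$ is quadratic in $U$. Then $U=0$.
\end{theorem}

Part of our proof resembles the decay argument of \cite[Sections 2 and 4.1]{BK}. There the traveling wave equations are treated as a dynamical system in space. A first integral controls the orbit, the rest state is a saddle, and after diagonalization the quadratic remainder is absorbed by the stable eigenvalue. In the unscaled variable this eigenvalue is $-\mu$. Here we use the energy flux and one diagonalization for each transverse frequency $\xi$. The stable eigenvalue becomes $-\kappa(|\xi|^2)$, where $\kappa(0)=\mu$, and the stable mode has amplitude proportional to
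\[
B(\xi)=\widehat F\big(i\kappa(|\xi|^2),\xi\big).
\]
In one dimension this amplitude is the nonzero tail of the solitary wave, and the decay rate stops at $\mu$. For $d\ge2$ we show that $B$ vanishes. The same argument then yields every exponential rate, and finally $U=0$.

The reason is that $\widehat F=ik_1P\widehat U$ vanishes at the real zeros of $P$. On the axis $\xi=0$ we have $P=(k_1^2-\alpha)(k_1^2+\mu^2)$, and the two factors are unrelated. Off the axis, an explicit arc in $\{P=0\}\subset\C^d$ joins the resonance $(\sqrt\alpha,0)$ to the saddle root $(i\mu,0)$. We continue the zero of $\widehat F$ along this arc.

The main difficulty is that the arc leaves the region in which ordinary exponential decay makes $\widehat F$ holomorphic. For the wave \eqref{ansatz}, that region would be a tube of width $O(\veps^{1/2})$, while $|\im\xi|$ reaches order one on the arc. We therefore measure the decay in $y$ separately at each longitudinal frequency, by the weights
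\[
e^{\theta\rho(k_1)|y|},\qquad\rho(k_1)=\big(\mu^2+\min\{k_1^2,\alpha\}\big)^{1/2}.
\]
Since $\rho$ is strictly subadditive, the quadratic term always has a better $\theta$ than the solution. Since the part of the arc controlled by a given $\theta$ is connected to the resonance, this gain can be divided by $P$ and returned to the solution. Finitely many repetitions reach $\theta=1$ (Proposition \ref{trans}).

\subsection{Motivation and related results}
The Zakharov--Kuznetsov equation was introduced in \cite{ZK} in order to find three-dimensional ion-acoustic solitons. Its solitary waves are orbitally stable \cite{dB} and asymptotically stable \cite{CMPS,FHRY}. Lannes, Linares and Saut \cite{LLS} and Pu \cite{Pu} justified the equation as a limit of \eqref{EP} on time intervals of length $O(\veps^{-3/2})$. Such finite-time results cannot decide whether \eqref{EP} itself has localized traveling waves, and to our knowledge this question has remained open. They are consistent with Theorem \ref{main}, which gives no bound on how long an approximate soliton survives.

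Planar solitary waves were constructed in \cite{Cor,BK}. With zero transverse velocity they solve \eqref{EP} for every $a$, so localization in $y$ is essential in Theorem \ref{main}. The closest earlier nonexistence theorem is due to Bae and Kawagoe \cite{BKa}. For $a=0$ and $d=2,3$, they use Pohozaev identities to exclude irrotational traveling waves in $L^1$, at every speed, and they ask what happens in more general settings. Their proof depends on irrotationality, which the magnetic force does not preserve. Moreover, for $a=0$ the long-wave limit is the KP-II equation, which has no localized waves either. In our setting the limit equation and the full system give opposite answers.

Resonance alone does not rule out solitary waves. In one dimension, embedded solitons can occur at exceptional parameter values \cite{CMYK}, and nonexistence is usually proved near a singular limit by exponential asymptotics \cite{Lo}. Theorem \ref{abstract} involves no small parameter and has no exceptional values.

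Several of our tools come from elsewhere. Continuation from the real zeros of a symbol, followed by division and unique continuation, is the method of Rellich-type theorems \cite{Ho}. It is also the method used by Kuchment and Vainberg \cite{KV} and Liu \cite{Liu} to exclude embedded eigenvalues. In the latter works the perturbation is assumed to decay faster than any exponential. Here the perturbation is the unknown itself, and the required analyticity has to be produced from the equation. The weighted energy identity of Section 2.2 is a stationary form of a monotonicity formula of Martel--Merle type \cite{MM}. Mizumachi \cite{Mi} used the energy density in this way for lattices, and Maeda and Mizumachi \cite{MaMi} did so for the one-dimensional Euler--Poisson system. The weighted $L^1$--$L^\infty$ estimate in Section 5 is in the spirit of Kenig, Ponce and Vega \cite{KPV}.

Section 2 reduces Theorem \ref{main} to Theorem \ref{abstract}. Section 3 describes the zeros of $P$. Sections 4 and 5 establish decay in $y$ and in $x_1$, and Section 5 concludes the proofs. Section 6 collects two computations and the proofs of two lemmas on holomorphic functions. Constants denoted by $C$ may depend on the solution and on the parameters, but never on $x$ or $k$. We use the convention $\widehat f(k)=\int e^{-ik\cdot x}f\,dx$, and $\|f(s)\|$ denotes the norm of $f(s,\cdot)$ in $L^2(\R^{d-1})$.

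\section{Reduction and exponential decay}

In this section $(n,u,\phi)$ is a solitary wave with speed $c>V$. Since $n$ is positive and tends to $1$, it is bounded away from zero. Hence
\begin{equation}\label{U}
U:=(\ell,\,u,\,\phi,\,n-1,\,e^\phi-1)\in H^\infty(\R^d),\qquad \ell:=\ln n.
\end{equation}
The last two components are included to make the nonlinearity exactly quadratic.

\subsection{Reduction to a constant-coefficient equation}

\begin{proposition}\label{reduction}
The function $\partial_1P(D)U$ is quadratic in $U$.
\end{proposition}

\begin{proof}
Write $f\equiv f'$ if $f-f'$ is quadratic in $U$. This relation is preserved by differential operators with constant coefficients. Put
\[
v=(u_2,u_3),\quad Jv=(-u_3,u_2),\quad \nabla_y=(\partial_2,\partial_3),\quad m=b\ell-\phi,
\]
so that $\sigma\ell+\phi=(\sigma m+c^2\phi)/b$. The mass equation divided by $n$ and the first momentum equation give
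\begin{equation}\label{u1}
-c\,\partial_1\ell+\partial_1u_1+\nabla_y\cdot v\equiv0,\qquad \partial_1(\sigma\ell+\phi-cu_1)\equiv0.
\end{equation}
Eliminating $u_1$ and adjoining the remaining equations of \eqref{TW}, we find
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_1m-c\,\nabla_y\cdot v\equiv0,\\[2pt]
b^{-1}\nabla_y(\sigma m+c^2\phi)+(aJ-c\,\partial_1)v\equiv0,\\[2pt]
b^{-1}m+(\Delta-\mu^2)\phi=g,
\end{array}\right.
\end{equation}
where $g=(e^\phi-1-\phi)-(n-1-\ell)$. Note that
\[
\partial_1g=(e^\phi-1)\partial_1\phi-(n-1)\partial_1\ell\equiv0 .
\]
Replace $\partial_1$ by $\lambda$ and $\nabla_y$ by a column vector $\zeta\in\C^2$. The $4\times4$ matrix acting on $(m,v,\phi)$ in \eqref{sys} is then
\begin{equation}\label{L}
L(\lambda,\zeta)=\begin{pmatrix}
\lambda&-c\zeta^{\mathsf T}&0\\
\sigma\zeta/b&aJ-c\lambda&c^2\zeta/b\\
1/b&0&\lambda^2+\zeta\cdot\zeta-\mu^2
\end{pmatrix},
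\end{equation}
and (see Section 6.1)
\begin{equation}\label{det}
\det L=c^2\lambda\,p(-\lambda^2,-\zeta\cdot\zeta).
\end{equation}
At $\lambda=0$, multiplying the two middle rows by $-(c/a)(J\zeta)^{\mathsf T}$ produces the first row. Thus the cofactors of the last row vanish at $\lambda=0$ and are divisible by $\lambda$. When the adjugate of $L$ is applied to \eqref{sys}, $g$ therefore appears only through $\partial_1g$. We obtain $\partial_1P(D)(m,v,\phi)\equiv0$.

The same relation follows for $\ell=(m+\phi)/b$, and then for $u_1$ by \eqref{u1}. It holds for the last two components of $U$ because $\partial_1(n-1)\equiv\partial_1\ell$ and $\partial_1(e^\phi-1)\equiv\partial_1\phi$.
\end{proof}

\subsection{Energy flux}
We shall use the following form of Sobolev interpolation. Let $f\in H^\infty(\R^d)$, and let $\mathcal O$ be a unit ball or a slab $(s,s+1)\times\R^{d-1}$. For $j\ge0$ and $0<\vartheta<1$,
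\begin{equation}\label{interp}
\|f\|_{H^j(\mathcal O)}\le C\|f\|_{L^2(\mathcal O)}^{\vartheta},
\end{equation}
with $C$ independent of the position of $\mathcal O$. Indeed, one interpolates between $L^2(\mathcal O)$ and a Sobolev space of sufficiently high order. By the embedding and trace theorems, the right side also bounds $\sup_{\mathcal O}|\partial^\beta f|$ and, for a slab, $\|\partial^\beta f(s)\|$.

\begin{proposition}\label{decay}
There is $\delta>0$ such that $U\in\mathcal D_\delta$.
\end{proposition}

\begin{proof}
Define
\[
\mathcal E=\tfrac12n|u|^2+\sigma(n\ell-n+1)+\tfrac12|\nabla\phi|^2+(\phi-1)e^\phi+1,\qquad
\mathcal B=\tfrac12|u|^2+\sigma\ell+\phi.
\]
The magnetic force does no work, and conservation of energy reads (see Section 6.2)
\begin{equation}\label{energy}
-c\,\partial_1\mathcal E+\nabla\cdot\big(n\mathcal Bu+c\,\phi\nabla\partial_1\phi\big)=0 .
\end{equation}
The density and the flux belong to $W^{1,1}(\R^d)$. Fix a unit vector $\nu\in\R^d$ with $\nu_1>\max\{1/2,V/c\}$. For $0<\eta\le1$ and $s_0\in\R$, let $\psi(s)=\operatorname{sech}(\eta(s-s_0))$, so that $|\psi''|\le\eta^2\psi$. Multiply \eqref{energy} by a primitive of $\psi$, evaluated at $\nu\cdot x$, and integrate by parts. This gives
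\begin{equation}\label{virial}
\int\psi(\nu\cdot x)\,\mathcal G\,dx=\frac{c\nu_1}2\int\psi''(\nu\cdot x)\,\phi^2\,dx,
\end{equation}
where
\[
\mathcal G=c\nu_1\mathcal E-n\mathcal B\,u\cdot\nu+c\,(\nu\cdot\nabla\phi)\,\partial_1\phi .
\]

Since $(\nu\cdot\nabla\phi)\partial_1\phi\ge-\frac12(1-\nu_1)|\nabla\phi|^2$ and $\nu_1>1/2$, the terms of $\mathcal G$ containing $\nabla\phi$ have a nonnegative sum. Let $S=|u|^2+\sigma\ell^2+\phi^2$. We have
\[
|u|\,|\sigma\ell+\phi|\le V|u|(\sigma\ell^2+\phi^2)^{1/2}\le VS/2 .
\]
As $|x|\to\infty$, $U$ tends to zero, and so
\[
\mathcal E-\tfrac12|\nabla\phi|^2=\big(\tfrac12+o(1)\big)S,\qquad |n\mathcal B\,u\cdot\nu|\le\big(\tfrac V2+o(1)\big)S.
\]
With $c_0=(c\nu_1-V)/8>0$, it follows that $\mathcal G\ge2c_0S$ outside a ball $\{|x|\le R\}$. Choose $\eta$ so that $c\eta^2/2\le c_0$. Then \eqref{virial} implies
\[
c_0\int\psi(\nu\cdot x)\,S\,dx\le C\int_{|x|\le R}\psi(\nu\cdot x)\,dx\le Ce^{-\eta|s_0|},
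\]
with $C$ independent of $s_0$. Taking $s_0=\nu\cdot x_0$, we see that the integral of $S$ over the unit ball centered at $x_0$ is at most $Ce^{-\eta|\nu\cdot x_0|}$.

There are $d$ linearly independent admissible vectors $\nu$. Hence this integral decays exponentially in $|x_0|$. By \eqref{interp} with $\vartheta=1/2$, the functions $u$ and $\phi$ belong to some $\mathcal D_\delta$. So do $e^\phi-1$, $n-1=e^\phi-1-\Delta\phi$ and $\ell$.
\end{proof}

\section{Zeros of the symbol}

\subsection{Longitudinal roots}
We first fix a real transverse frequency and solve for $k_1$.

\begin{lemma}\label{long}
For $w\ge0$,
\[
p(z,w)=\big(z-\omega(w)^2\big)\big(z+\kappa(w)^2\big),\qquad\omega(w)\ge\sqrt\alpha,\quad\kappa(w)\ge\sqrt{\mu^2+w}.
\]
The function $\kappa$ is real analytic and extends holomorphically near $w=0$, with $\kappa(0)=\mu$. Near $(-\mu^2,0)\in\C^2$, the zero set of $p$ is the graph $z=-\kappa(w)^2$. For every $\tau>\mu$, the set $\{\xi\in\R^{d-1}:\kappa(|\xi|^2)<\tau\}$ is a ball centered at the origin.
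\end{lemma}

\begin{proof}
The monic quadratic polynomial $p(\cdot,w)$ is nonpositive at $z=\alpha+\sigma w/b$ and at $z=-(\mu^2+w)$. This locates its roots. They are simple, so the implicit function theorem applies. At $w=0$ they are $\alpha$ and $-\mu^2$. Finally, $\kappa(w)<\tau$ if and only if $p(-\tau^2,w)>0$. The function $w\mapsto p(-\tau^2,w)$ is concave, and it is positive at $w=0$ when $\tau>\mu$.
\end{proof}

\subsection{The connecting arc}
For $0\le T<1$ define
\[
\Lambda(T)=\Big(1+\frac{\sigma T}b\Big)^{-1}\Big(\alpha+\mu^2-\frac{c^2}{b^2}\,\frac T{1-T}\Big).
\]
Substitution in \eqref{p} gives
\begin{equation}\label{factor}
p\big(z,-T(z+\mu^2)\big)=(1-T)\Big(1+\frac{\sigma T}b\Big)(z+\mu^2)\big(z+\mu^2-\Lambda(T)\big).
\end{equation}
The function $\Lambda$ has a single zero $T_1\in(0,1)$ and is negative on $(T_1,1)$. Moreover $\Lambda(0)=\alpha+\mu^2$ and $\Lambda'<0$ on $[0,T_1]$. Let $T_0\in(0,T_1)$ be the point at which $\Lambda(T_0)=\mu^2$. For a unit vector $e\in\R^{d-1}$, set
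\begin{equation}\label{arc}
\begin{gathered}
\Gamma_\pm(T,e)=\big(\pm K(T),\ i\sqrt{T\Lambda(T)}\,e\big),\\
K(T)=\begin{cases}\sqrt{\Lambda(T)-\mu^2},&0\le T\le T_0,\\ i\sqrt{\mu^2-\Lambda(T)},&T_0\le T\le T_1.\end{cases}
\end{gathered}
\end{equation}
By \eqref{factor}, $P$ vanishes on these arcs. The arc $\Gamma_+$ starts at $(\sqrt\alpha,0)$ and ends at $(i\mu,0)$. With $\rho$ as in the Introduction,
\begin{align}
|\im\Gamma_\pm(T,e)|&=\sqrt T\,\rho(K(T))&&(0\le T\le T_0),\label{arc1}\\
|\im\Gamma_\pm(T,e)|^2&=\mu^2-(1-T)\Lambda(T)\le\mu^2&&(T_0\le T\le T_1).\label{arc2}
\end{align}

\subsection{Transverse roots}
We now fix a real $k_1$ and solve for $w$. The polynomial $p(k_1^2,\cdot)$ has degree two if $\sigma>0$, and degree at most one if $\sigma=0$. Its top coefficient is
\[
A(k_1)=\begin{cases}-\sigma/b,&\sigma>0,\\ k_1^2-\alpha-c^2/b^2,&\sigma=0.\end{cases}
\]
Let $Z$ be the finite set of real zeros of $k_1(k_1^2-\alpha)A(k_1)$.

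\begin{lemma}\label{roots}
Let $k_1\in\R\setminus Z$. The roots of $p(k_1^2,\cdot)$ are real, simple and nonzero. If $0<\theta\le1$ and a root $w$ satisfies $-\theta^2\rho(k_1)^2<w<0$, then $|k_1|=K(T)$ and $w=-T\Lambda(T)$ for some $T\in(0,\min\{T_0,\theta^2\})$.
\end{lemma}

\begin{proof}
We have $p(k_1^2,0)=(k_1^2-\alpha)(k_1^2+\mu^2)\neq0$. This settles the first assertion if $\sigma=0$. If $\sigma>0$, we add that $A<0$ and that the polynomial is positive at $w=-(k_1^2+\mu^2)$.

For the second assertion, write $w=-T(k_1^2+\mu^2)$. Since $\rho(k_1)^2\le k_1^2+\mu^2$, we have $0<T<\theta^2$. By \eqref{factor}, $\Lambda(T)=k_1^2+\mu^2>\mu^2$, and so $T<T_0$.
\end{proof}

\section{Transverse decay}

In Sections 4 and 5, $U$ and $F$ are as in Theorem \ref{abstract}. Both belong to $\mathcal D_\delta$, so their Fourier transforms are holomorphic in the tube $|\im k|<\delta$, and
\begin{equation}\label{FT}
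ik_1P(k)\widehat U(k)=\widehat F(k)\qquad(|\im k|<\delta).
\end{equation}
For $f\in\mathcal D_\delta$, let $\widetilde f(k_1,y)=\int e^{-ik_1x_1}f(x_1,y)\,dx_1$. On the strip $|\im k_1|\le\delta/2$, this function is holomorphic in $k_1$ and bounded by $Ce^{-\delta|y|/4}$. We extend $\widehat f$ by the formula
\begin{equation}\label{iter}
\widehat f(k_1,\xi)=\int e^{-i\xi\cdot y}\widetilde f(k_1,y)\,dy
\end{equation}
wherever the integral converges absolutely. The aim of this section is the following result.

\begin{proposition}\label{trans}
For every $r<\mu$ and every multi-index $\beta$, $|\partial^\beta U(x)|\le Ce^{-r|y|}$. Moreover, $\widehat F(\Gamma_\pm(T,e))=0$ for all $0<T<T_0$ and all unit vectors $e\in\R^{d-1}$.
\end{proposition}

\subsection{Frequency-dependent weights}
For $\theta>0$, let $X_\theta$ be the set of $f\in\mathcal D_\delta$ such that, for all $0<\theta'<\theta$ and all $\beta$,
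\begin{equation}\label{X}
\big|\widetilde{\partial^\beta f}(k_1,y)\big|\le Ce^{-\theta'\rho(k_1)|y|}\qquad(k_1\in\R,\ y\in\R^{d-1}).
\end{equation}
Since $\beta$ is arbitrary, any factor $(1+|k_1|)^{-j}$ may be inserted on the right.

We need three preliminary lemmas. The first is the gain from the nonlinearity. The second is a version of the two-constants theorem, and the third is Malgrange's division inequality (compare \cite[Chapter 8]{Ru}). The last two are proved in Section 6.3.

\begin{lemma}\label{gain}
Let $q=\big((4\mu^2+\alpha)/(\mu^2+\alpha)\big)^{1/2}>1$. If $U\in X_\theta$, then $F\in X_{q\theta}$.
\end{lemma}

\begin{lemma}\label{two}
Let $k_*\in\R$. Let $\Phi(k_1,y)$ be holomorphic in $k_1$ on a fixed complex neighborhood of $k_*$, and bounded there uniformly in $y$. Suppose that $r,h>0$, and that for each $\epsilon\in(0,h)$,
\[
|\Phi(k_1,y)|\le C_\epsilon e^{-r|y|}\qquad(k_1\in\R,\ \epsilon\le|k_1-k_*|\le h).
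\]
Then for every $r'<r$ there is a complex neighborhood of $k_*$ on which $|\Phi(k_1,y)|\le Ce^{-r'|y|}$ for all $y$.
\end{lemma}

\begin{lemma}\label{malg}
Let $\Pi$ be a polynomial of degree $j$ in one variable with leading coefficient $A$, and let $f$ be holomorphic near the disc $|\zeta|\le r$. Then
\[
r^j|Af(0)|\le\max_{|\zeta|=r}|\Pi(\zeta)f(\zeta)|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{gain}]
Let $k_1=k'+k''$, all three numbers being real. The triangle inequality in $\R^2$, applied to $(\mu,\min\{|k'|,\sqrt\alpha\})$ and $(\mu,\min\{|k''|,\sqrt\alpha\})$, gives
\[
\rho(k')+\rho(k'')\ge\big(4\mu^2+\min\{k_1^2,\alpha\}\big)^{1/2}\ge q\rho(k_1).
\]
If $f$ and $g$ are derivatives of components of $U$, then for $\theta'<\theta$,
\[
\big|\widetilde{fg}(k_1,y)\big|\le C\int_\R\frac{e^{-\theta'(\rho(k')+\rho(k_1-k'))|y|}}{1+|k'|^2}\,dk'\le Ce^{-q\theta'\rho(k_1)|y|}.
\]
Every derivative of $F$ is a linear combination of such products.
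\end{proof}

\subsection{Division by the symbol}

\begin{lemma}\label{division}
Let $0<\theta\le1$ and suppose that $F\in X_\theta$. Then
\begin{equation}\label{vanish}
\widehat F(\Gamma_\pm(T,e))=0\qquad\big(0<T<\min\{T_0,\theta^2\},\ |e|=1\big),
\end{equation}
and $U\in X_\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: Vanishing on the arc.}
Let $k_*\in\R$ and $r'<\theta\rho(k_*)$. By \eqref{X}, the continuity of $\rho$ and Lemma \ref{two}, we have $|\widetilde F(k_1,y)|\le Ce^{-r'|y|}$ for complex $k_1$ near $k_*$. Thus \eqref{iter} defines $\widehat F$ as a holomorphic function on a neighborhood in $\C^d$ of the set
\[
\{(k_1,\xi):k_1\in\R,\ |\im\xi|<\theta\rho(k_1)\}.
\]
By \eqref{arc1}, this set contains $\Gamma_\pm(T,e)$ for $0<T<\min\{T_0,\theta^2\}$. Hence $\widehat F(\Gamma_\pm(T,e))$ is real analytic in $T$ on that interval. For small $T$ we have $|\im\Gamma_\pm|<\delta$, and the function vanishes by \eqref{FT}. This proves \eqref{vanish}.

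\emph{Step 2: Holomorphy of the quotient.}
Fix $k_1\in\R\setminus Z$, and let
\[
\mathcal T=\{\xi\in\C^{d-1}:|\im\xi|<\theta\rho(k_1)\}.
\]
We claim that $\widehat F(k_1,\cdot)$ vanishes at every zero of $P(k_1,\cdot)$ in $\mathcal T$. Such a zero lies on a quadric $\xi\cdot\xi=w$, where $w$ is one of the real nonzero roots in Lemma \ref{roots}. On this quadric $|\im\xi|^2\ge-w$, so $w>-\theta^2\rho(k_1)^2$. We have
\begin{equation}\label{sphere}
\widehat F(k_1,\sqrt w\,e)=0\qquad\text{for all unit vectors }e\in\R^{d-1}.
\end{equation}
This follows from \eqref{FT} if $w>0$, and from Lemma \ref{roots} and \eqref{vanish} if $w<0$.

When $d=2$, the points in \eqref{sphere} make up the quadric. When $d=3$, the quadric consists of the points $\xi=\sqrt w(\cos\chi,\sin\chi)$ with $\chi\in\C$, and
\[
|\im\xi|=\sqrt w\,|\sinh\im\chi|\quad(w>0),\qquad|\im\xi|=\sqrt{|w|}\cosh\im\chi\quad(w<0).
\]
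Its intersection with $\mathcal T$ corresponds to a horizontal strip containing the real $\chi$-axis. The claim follows from \eqref{sphere} and the identity theorem.

Since the roots $w$ are simple and nonzero, $\nabla_\xi P\ne0$ on the zero set of $P(k_1,\cdot)$. Therefore $\widehat F/(ik_1P)$ is holomorphic in $\xi\in\mathcal T$. By \eqref{FT}, it is an extension of $\widehat U(k_1,\cdot)$.

\emph{Step 3: Uniform bounds.}
Let $0<\theta'<\theta''<\theta'''<\theta$. Since $F\in X_\theta$ and $\rho\ge\mu$, for every $j$ we have
\[
|\widehat F(k_1,\xi)|\le C(1+|k_1|+|\xi|)^{-j}\qquad\big(k_1\in\R,\ |\im\xi|\le\theta'''\rho(k_1)\big).
\]
As a polynomial in the first component of $\xi$, $P$ has leading coefficient $A(k_1)$. Its degree is four if $\sigma>0$ and two if $\sigma=0$. Apply Lemma \ref{malg} in that variable, on discs of radius $(\theta'''-\theta'')\mu$. We get
\[
|k_1A(k_1)|\,|\widehat U(k_1,\xi)|\le C(1+|k_1|+|\xi|)^{-j}\qquad\big(k_1\in\R\setminus Z,\ |\im\xi|\le\theta''\rho(k_1)\big),
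\]
with $C$ independent of $k_1$. In the inverse Fourier transform in $\xi$, move the contour to $\im\xi=\theta''\rho(k_1)y/|y|$. For every $\beta$, this gives
\begin{equation}\label{almost}
|k_1A(k_1)|\,\big|\widetilde{\partial^\beta U}(k_1,y)\big|\le Ce^{-\theta''\rho(k_1)|y|}.
\end{equation}
By continuity, \eqref{almost} holds for all real $k_1$.

The polynomial $k_1A(k_1)$ is bounded away from zero on $\R$ outside any neighborhood of its finitely many zeros. At such a zero $k_*$, choose $r$ and $r'$ with
\[
\theta'\rho(k_*)<r'<r<\theta''\rho(k_*).
\]
By \eqref{almost}, Lemma \ref{two} applies to $\widetilde{\partial^\beta U}$ and gives \eqref{X} near $k_*$. Hence \eqref{X} holds for $f=U$ and all real $k_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Since $\rho$ is bounded, $U\in X_\theta$ for some $\theta>0$. By Lemmas \ref{gain} and \ref{division}, $U\in X_\theta$ implies $U\in X_{\min\{q\theta,1\}}$. After finitely many steps, $U$ and $F$ belong to $X_1$. The first assertion follows by Fourier inversion in $k_1$, because $\rho\ge\mu$. The second is \eqref{vanish} with $\theta=1$, because $T_0<1$.
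\end{proof}

\section{Longitudinal decay and proof of the theorems}

\subsection{Diagonalization at the rest state}
For $\tau>0$, set
\[
\mathcal N(\tau)=\sup_{s\in\R}e^{\tau s}\|U(s)\|,\qquad G(s)=\sup_{s\le s'\le s+1}\|U(s')\|.
\]
We say that $U$ \emph{has rate} $\tau$ if $\mathcal N(\tau)<\infty$. It then has every smaller positive rate, and $e^{\tau s}G(s)\le\mathcal N(\tau)$. Applying \eqref{interp} with $\vartheta=3/4$ to both factors of each term of $F$, we obtain
\begin{equation}\label{FG}
\|F(s)\|+\sup_y|F(s,y)|\le CG(s)^{3/2}.
\end{equation}
This estimate absorbs all the derivatives contained in $F$.

Suppose that $U$ has rate $\tau_0$. Then $|F|\le Ce^{-3\tau_0x_1/2}$, and also $|F|\le Ce^{-\delta|x|}$. Taking a geometric mean, for each $0\le\tau<3\tau_0/2$ we find $\delta'>0$ with $|F|\le Ce^{-\tau x_1-\delta'|x|}$. Hence $\widehat F$ is holomorphic near $(i\tau,\xi)$ for every real $\xi$. It follows that
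\begin{equation}\label{B}
B(\xi)=\widehat F\big(i\kappa(|\xi|^2),\xi\big)\quad\text{is real analytic on }\{\xi\in\R^{d-1}:\kappa(|\xi|^2)<3\tau_0/2\}.
\end{equation}

\begin{lemma}\label{carleman}
Suppose that $U$ has rate $\tau_0$, and let $0<\tau<3\tau_0/2$. Assume that $B(\xi)=0$ whenever $\kappa(|\xi|^2)<\tau$. Then
\begin{equation}\label{carl}
\mathcal N(\tau)\le C_0\int_\R e^{\tau s}\|F(s)\|\,ds<\infty,
\end{equation}
where $C_0$ is independent of $\tau$ and $\tau_0$.
\end{lemma}

\begin{proof}
The integral is finite by \eqref{FG}. Let $\check U(s,\xi)$ and $\check F(s,\xi)$ be the Fourier transforms in $y$, and fix a real $\xi$. By Lemma \ref{long}, \eqref{red} becomes
\[
\prod_{j=1}^5(\partial_s-\lambda_j)\,\check U=\check F,\qquad(\lambda_1,\dots,\lambda_5)=(0,\,i\omega,\,-i\omega,\,\kappa,\,-\kappa),
\]
with $\omega$ and $\kappa$ evaluated at $|\xi|^2$. Any two roots are at distance at least $\min\{\sqrt\alpha,\mu\}$. Thus the numbers $c_j=\prod_{l\ne j}(\lambda_j-\lambda_l)^{-1}$ are bounded uniformly in $\xi$. Put $Y_j=c_j\prod_{l\ne j}(\partial_s-\lambda_l)\check U$. Lagrange's interpolation formula gives $\check U=\sum_jY_j$. Moreover,
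\[
(\partial_s-\lambda_j)Y_j=c_j\check F,\qquad Y_j\to0\quad\text{as }s\to\pm\infty .
\]
For $j\le4$ we have $\re\lambda_j\ge0$, and therefore
\begin{equation}\label{forward}
Y_j(s)=-c_j\int_s^\infty e^{\lambda_j(s-s')}\check F(s')\,ds'.
\end{equation}
The stable mode is
\begin{equation}\label{backward}
Y_5(s)=c_5\int_{-\infty}^se^{-\kappa(s-s')}\check F(s')\,ds'.
\end{equation}
If $\kappa\ge\tau$, we use \eqref{backward}. If $\kappa<\tau$, then $\int_\R e^{\kappa s'}\check F(s')\,ds'=B(\xi)=0$, so \eqref{forward} holds for $j=5$ as well, and we use that formula. In every case the exponential factor has modulus at most $e^{-\tau(s-s')}$. Consequently
\[
e^{\tau s}|\check U(s,\xi)|\le C_0\int_\R e^{\tau s'}|\check F(s',\xi)|\,ds'.
\]
Minkowski's inequality and Plancherel's theorem yield \eqref{carl}.
\end{proof}

\subsection{The stable mode}

\begin{proposition}\label{stable}
The function $U$ has rate $\mu$, and $B$ vanishes near $\xi=0$.
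\end{proposition}

\begin{proof}
\emph{Step 1: Decay at the saddle rate.}
The function $U$ has some positive rate. Since $\kappa\ge\mu$, the assumption on $B$ in Lemma \ref{carleman} is void for $\tau\le\mu$. Thus rate $\tau_0$ implies rate $\min\{5\tau_0/4,\mu\}$, and $U$ has rate $\mu$.

The reflected function $U(-x_1,y)$ also satisfies the hypotheses of Theorem \ref{abstract}, since $P$ is even in $k_1$. Hence $\|U(s)\|\le Ce^{-\mu|s|}$. By \eqref{interp} and Proposition \ref{trans}, for all $r\in(0,\mu)$ and all $\beta$,
\[
|\partial^\beta U(x)|\le Ce^{-r\max\{|x_1|,|y|\}}\le Ce^{-r|x|/\sqrt2}.
\]
As $F$ is quadratic, $\widehat F$ is holomorphic in the tube $|\im k|<\sqrt2\,\mu$. By Fubini's theorem it agrees there with \eqref{iter}. By \eqref{arc2}, this tube contains $\Gamma_+(T,e)$ for $T_0\le T\le T_1$.

\emph{Step 2: Continuation along the rest of the arc.}
Fix $e$. Since $\Lambda'(T_0)\ne0$, the equation $\Lambda(T)=\mu^2+k_1^2$ defines a holomorphic function $T=T(k_1)$ near $k_1=0$, with $T(0)=T_0$. The function
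\[
k_1\longmapsto\widehat F\Big(k_1,\ i\sqrt{T(k_1)(\mu^2+k_1^2)}\,e\Big)
\]
is holomorphic near $0$. By Proposition \ref{trans} it vanishes for small real $k_1\neq0$, and hence also for small imaginary $k_1$. This means that $\widehat F(\Gamma_+(T,e))=0$ for $T$ slightly larger than $T_0$. That function is real analytic in $T\in(T_0,T_1)$, so it vanishes on the whole interval.

\emph{Step 3: The end of the arc.}
As $T\uparrow T_1$, the zero $(K(T)^2,-T\Lambda(T))$ of $p$ tends to $(-\mu^2,0)$. By Lemma \ref{long}, $K(T)=i\kappa(-T\Lambda(T))$ for $T$ near $T_1$. Also, $T\Lambda(T)$ takes all small positive values as $T\uparrow T_1$. The function $\xi\mapsto\widehat F(i\kappa(\xi\cdot\xi),\xi)$ is holomorphic near $0\in\C^{d-1}$. Since $e$ is arbitrary, Step 2 shows that it vanishes at all small nonzero points of $i\R^{d-1}$. It therefore vanishes identically near the origin. On real $\xi$ it equals $B$.
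\end{proof}

\subsection{Unique continuation}

\begin{proof}[Proof of Theorem \ref{abstract}]
Suppose that $U$ has rate $\tau_0\ge\mu$. By Lemma \ref{long}, the set in \eqref{B} is a ball centered at the origin. By Proposition \ref{stable} and analyticity, $B$ vanishes on this ball. Lemma \ref{carleman} then shows that $U$ has rate $5\tau_0/4$. By induction, $U$ has every rate, $B$ vanishes identically, and \eqref{carl} holds for all $\tau>0$.

Assume that $U\ne0$, and let
\[
s_*=\sup\{s:U(s,\cdot)\ne0\}\in(-\infty,+\infty].
\]
The function $G^{1/2}$ is integrable on $\R$, and it vanishes on $[s_*,\infty)$ if $s_*$ is finite. Let $C_1$ be the constant in \eqref{FG}. We can choose a real number $R<s_*$ such that
\[
C_0C_1\int_R^\infty G(s)^{1/2}\,ds\le\frac12 .
\]
Split the integral in \eqref{carl} at $R$. On $(R,\infty)$ we use $e^{\tau s}\|F(s)\|\le C_1G(s)^{1/2}\mathcal N(\tau)$. This gives
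\[
\mathcal N(\tau)\le\frac12\mathcal N(\tau)+C_0e^{\tau R}\int_{-\infty}^R\|F(s)\|\,ds .
\]
Since $\mathcal N(\tau)$ is finite, we conclude that $\|U(s)\|\le Ce^{\tau(R-s)}$ with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $U=0$ for $x_1>R$. This contradicts $R<s_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a solitary wave with speed $c>V$ exists. By Propositions \ref{reduction} and \ref{decay}, the function $U$ in \eqref{U} satisfies the hypotheses of Theorem \ref{abstract}. Hence $U=0$, that is, $(n,u,\phi)=(1,0,0)$, contrary to the definition. The case $c<-V$ follows by reflection.
\end{proof}

\section{Appendix}

\subsection{Derivation of \eqref{det}}
Put $w=-\zeta\cdot\zeta$ and suppose that $\lambda^2+\alpha\ne0$. The middle block $aJ-c\lambda$ of \eqref{L} has determinant $c^2(\lambda^2+\alpha)$, and
\[
(aJ-c\lambda)^{-1}=-\frac{aJ+c\lambda}{c^2(\lambda^2+\alpha)},\qquad
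\zeta^{\mathsf T}(aJ-c\lambda)^{-1}\zeta=\frac{\lambda w}{c(\lambda^2+\alpha)}.
\]
Its Schur complement is
\[
\begin{pmatrix}
\lambda+\dfrac{\sigma\lambda w}{b(\lambda^2+\alpha)}&\dfrac{c^2\lambda w}{b(\lambda^2+\alpha)}\\[10pt]
1/b&\lambda^2-w-\mu^2
\end{pmatrix}.
\]
Therefore
\[
\det L=c^2\lambda\Big[\Big(\lambda^2+\alpha+\frac{\sigma w}b\Big)(\lambda^2-w-\mu^2)-\frac{c^2w}{b^2}\Big]=c^2\lambda\,p(-\lambda^2,w).
\]
Both sides are polynomials, so the identity holds for all $\lambda$.

\subsection{Derivation of \eqref{energy}}
Take the scalar product of the momentum equation in \eqref{EP} with $nu$ and use the mass equation. Since $u\cdot(e_1\times u)=0$,
\[
\partial_t\big(\tfrac12n|u|^2\big)+\nabla\cdot(n\mathcal Bu)+(\sigma\ell+\phi)\,\partial_tn=0.
\]
We have $\ell\,\partial_tn=\partial_t(n\ell-n+1)$. From $n=e^\phi-\Delta\phi$,
\[
\phi\,\partial_tn=\partial_t\big((\phi-1)e^\phi+1+\tfrac12|\nabla\phi|^2\big)-\nabla\cdot(\phi\nabla\partial_t\phi).
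\]
Replacing $\partial_t$ by $-c\,\partial_1$ gives \eqref{energy}.

\subsection{Two lemmas on holomorphic functions}
It is enough to treat scalar functions.

\begin{proof}[Proof of Lemma \ref{two}]
We may take $k_*=0$. After decreasing $h$, we may assume that $\Phi$ is holomorphic and uniformly bounded near the closed square $\Sigma=\{|\re k_1|\le h,\ |\im k_1|\le h\}$. Let $\Sigma_\epsilon$ be the interior of $\Sigma$ with the real points $|k_1|\ge\epsilon$ removed. Using the principal square root, define
\[
\Psi(k_1)=\re\sqrt{\epsilon^2-k_1^2}+\frac{\re(k_1^2)}{2h}.
\]
This function is harmonic in $\Sigma_\epsilon$ and continuous on $\Sigma$. The quantity $\re\sqrt\zeta=((|\zeta|+\re\zeta)/2)^{1/2}$ does not decrease when a positive number is added to $\zeta$. Hence $\re\sqrt{\epsilon^2-k_1^2}\ge|\im k_1|$, and
\[
\Psi(k_1)\ge\frac{|\im k_1|}2+\frac{(\re k_1)^2}{2h}\qquad(k_1\in\Sigma).
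\]
In particular, $\Psi\ge0$ on the two slits and $\Psi\ge h/2$ on $\partial\Sigma$. Thus the subharmonic function
\[
\log|\Phi(k_1,y)|+r|y|\big(1-2\Psi(k_1)/h\big)
\]
is bounded above on $\partial\Sigma_\epsilon$ by a constant independent of $y$. By the maximum principle, the same bound holds in $\Sigma_\epsilon$. For $|k_1|<\epsilon$ we have $\Psi\le2\epsilon$, and so
\[
|\Phi(k_1,y)|\le Ce^{-r(1-4\epsilon/h)|y|}.
\]
It remains to choose $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{malg}]
Write $\Pi(\zeta)=A\prod_{l=1}^j(\zeta-\zeta_l)$ and put $\Pi^*(\zeta)=A\prod_{l=1}^j(r-\overline{\zeta_l}\,\zeta/r)$. Then $|\Pi^*|=|\Pi|$ on $|\zeta|=r$, and $\Pi^*(0)=Ar^j$. Apply the maximum principle to $\Pi^*f$.
\end{proof}

\end{document}
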